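\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mN}{\mathcal{N}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prediction with functional responses]{Optimal prediction with functional responses for arbitrary regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a Hilbert-valued response can be predicted relative to the best member of an arbitrary regression model. The model may be nonlinear, nonconvex, unbounded and misspecified. For every design and sample size, the minimax leave-one-out regret over bounded responses is bounded above and below by one explicit Rademacher average, taken at two response bounds that differ by an absolute factor. For star-shaped models, this gives the regret up to absolute constants. The average involves only one direction of the response space per observation. A single predictor attains the bound, and it yields excess risk bounds for independent data in expectation and in deviation. We deduce that a bounded model is learnable at all response scales if and only if a directional shattering dimension is finite. We also identify the effective dimension of an arbitrary operator-valued kernel. This explains why smoothness in the output variable is irrelevant in function-on-function linear regression, and shows that it governs the rate in the concurrent model.
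\end{abstract}

\maketitle

\section{Introduction}

Let the response $Y$ take values in a real separable Hilbert space $H$, typically $L^{2}(I)$ with $I=[0,1]$, and let the predictor $X$ take values in any space $\mX$. A regression model is a nonempty class $\mF$ of maps from $\mX$ to $H$. We ask which feature of $\mF$ determines how hard it is to predict as well as its best member.

For scalar responses, the usual answers involve metric entropy or Rademacher averages. \citet{IK18} found that functional responses behave differently. For the model $f(X)(s)=\int_{I}b(s,t)X(t)dt$, they proved that the minimax rate for estimating $b$ does not involve the smoothness of $b$ in $s$, although the entropy of the model does. Their theorem concerns a correctly specified linear model aligned with the principal components of $X$, as do the prediction rates of \citet{CM13}. This leaves open what the general principle is. We answer this question for prediction.

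Fix design points $x_{1},\dots,x_{N}$ and let $F=\{(f(x_{i}))_{i\le N}:f\in\mF\}$. With independent uniform signs $\epsilon_{i}$, define
\begin{equation}
\mC(F,M)=\sup_{\|g_{i}\|,\|u_{i}\|\le M}\ \Ep\sup_{f\in F}\frac1N\sum_{i=1}^{N}\left\{2\epsilon_{i}\langle u_{i},f_{i}-g_{i}\rangle-\|f_{i}-g_{i}\|^{2}\right\}. \label{eq: C}
\end{equation}
Let $V(F,M)$ be the minimax excess of the leave-one-out cross-validation error over the error of the best fit in $F$, where the responses are arbitrary vectors of norm at most $M$. Our main result is that, with no assumption on $F$,
\begin{equation}
\mC(F,M/2)\ \le\ V(F,M)\ \le\ \tfrac16\,\mC(F,48M). \label{eq: main}
\end{equation}
No logarithm and no dimension of $H$ appears. In words, independent responses with two possible values $g_{i}\pm u_{i}$ are least favourable up to constants. The infinite dimension of a response matters only through the choice of one direction for each observation.

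The obstacle to proving the upper bound is the quadratic part of the loss. For scalar responses, $f^{2}$ is controlled through $f$ by the contraction inequality. For Hilbert-valued responses, the directional averages in (\ref{eq: C}) can tend to zero while $\|f\|^{2}$ obeys no uniform law of large numbers. It can even happen that every estimator with values in $\mF$ fails (Section \ref{sec: failure}). Our predictor avoids estimating the quadratic part. It computes that part from all covariates, including the one at which the prediction is made, and it estimates the linear part from a random seventh of the responses. Because this fraction is small, the cost of passing to the unused observations is absorbed by the curvature of the loss.

Offset Rademacher averages were introduced by \citet{RS14} for online regression. The closest earlier work is \citet{LRS15}, on scalar responses and independent data; see also \citet{RST17}. Their upper bounds involve a star hull of the class, and use either boundedness and contraction or a lower isometry condition. The argument for our lower bound is the standard one from \citet{RS14} and \citet{LRS15}; see also \citet{JPR25}. The leave-one-out formulation goes back to \citet{HLW94}. \citet{DKY24} expressed its minimax value by a Rademacher average for binary classification, and \citet{QX26} proved multiplicative oracle inequalities for regression with finite classes. We know of no earlier form of (\ref{eq: main}), even for $H=\R$.

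For finitely many outputs, learnability can be checked coordinate by coordinate \citep{RST24b}. For infinite-dimensional outputs, \citet{RST24a} showed that Schatten balls of operators are learnable, that the operator norm ball is not, and that uniform convergence is not necessary. They did not give a general criterion. The available bounds for general classes use vector contraction \citep{Ma16} or entropy \citep{PM23,RWZ26}. The kernel theory of \citet{CD07} assumes trace-class kernels, and \citet{LMMG24} treat scalar multiples of the identity.

Our predictor combines subsampling with two known devices. These are $Q$-aggregation \citep{DRZ12,LR14} and the inclusion of the new covariate in the design, used for linear classes by \citet{Vo01}, \citet{AW01} and \citet{FW02}. The deviation bound uses the forward and reverse martingale method of \citet{WHGS22} and \citet{ACSZ23}.

Two limitations should be stated. First, the results concern prediction and not the inverse problem of recovering $b$. Second, the match in (\ref{eq: main}) is for arbitrary or exchangeable data. For i.i.d.\ data we obtain the same upper bound but a weaker lower bound. That lower bound characterizes learnability, but does not give the rate for every class.

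Section \ref{sec: setup} defines the predictor, Section \ref{sec: main} states the results, and Section \ref{sec: examples} applies them to functional models. The proofs of the theorems are in the Appendix.

\subsection{Notation}
The inner product and norm of $H$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For $a,a'\in H^{N}$, let $(a,a')=\sum_{i}\langle a_{i},a_{i}'\rangle$ and $|a|^{2}=(a,a)$. Let $B_{M}=\{a\in H^{N}:\max_{i}\|a_{i}\|\le M\}$. For $x\in\mX^{N}$, write $\mF|_{x}=\{(f(x_{i}))_{i\le N}:f\in\mF\}$. A set $F$ is star-shaped if $tF\subset F$ for all $0\le t\le1$. We write $a_{n}\asymp c_{n}$ when the ratio stays between two positive constants.

\section{Setup and predictor}
\label{sec: setup}

Let $F\subset H^{N}$ be nonempty. A leave-one-out rule predicts each $y_{i}$ by a function $\hat y_{i}$ of the other responses. Its minimax regret is
\[
V(F,M)=\inf_{\hat y}\sup_{y\in B_{M}}\frac1N\Big\{|\hat y-y|^{2}-\inf_{f\in F}|f-y|^{2}\Big\}.
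\]
The term $|\hat y-y|^{2}$ is the cross-validation criterion commonly used with functional responses, for example in the data analysis of \citet{IK18}. No stochastic assumption on the data is involved.

For a random pair $(X,Y)$, the excess risk of a map $h:\mX\to H$ is
\[
\mE(h)=\Ep\|h(X)-Y\|^{2}-\inf_{f\in\mF}\Ep\|f(X)-Y\|^{2}.
\]
Let $\mR_{n}(M)$ be the minimax expected excess risk based on $n$ i.i.d.\ pairs, over all laws with $\|Y\|\le M$. Predictors need not belong to $\mF$, so these quantities can be negative. In statements about random data we take $\mF$ to be countable, for measurability only. The classes in Section \ref{sec: examples} can be replaced by countable dense subsets.

Put $V_{N}(M)=\sup_{x}V(\mF|_{x},M)$ and $\mC_{N}(M)=\sup_{x}\mC(\mF|_{x},M)$, with suprema over $x\in\mX^{N}$. For unbounded responses we also use $\mC^{*}(F,M)$. It is defined as in (\ref{eq: C}), except that the vectors $\epsilon_{i}u_{i}$ are replaced by arbitrary independent centred random vectors $\zeta_{i}$ with $\Ep\|\zeta_{i}\|^{2}\le M^{2}$. Clearly $\mC\le\mC^{*}\le M^{2}$.

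To define the predictor, let
\begin{equation}
\Phi(z)=\sup_{f\in F}\{2(z,f)-|f|^{2}\},\qquad \psi(a)=\sup_{z\in H^{N}}\{2(z,a)-\Phi(z)\}. \label{eq: psi}
\end{equation}
The function $\psi$ is convex and lower semicontinuous. Since $\Phi(z)\le|z|^{2}$, we have $\psi(a)\ge|a|^{2}$, and equality holds on $F$. Hence
\begin{equation}
A(z)=\arg\min_{a\in H^{N}}\left\{\tfrac12|a|^{2}+\tfrac12\psi(a)-2(z,a)\right\} \label{eq: A}
\end{equation}
exists, is unique and is Lipschitz in $z$. This is $Q$-aggregation, written so that no compactness is needed. If $F$ is closed and convex, $A$ is the least squares projection onto $F$.

Let $\delta_{1},\dots,\delta_{N}$ be independent Bernoulli$(1/7)$ variables, independent of the data. Let $\Pi$ be the projection of $H$ onto the centred ball of radius $M$. Define
\begin{equation}
\hat y_{i}=\Ep_{\delta}\big[\,\Pi\,A(7\delta_{1}y_{1},\dots,7\delta_{N}y_{N})_{i}\ \big|\ \delta_{i}=0\,\big]. \label{eq: predictor}
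\end{equation}
This does not depend on $y_{i}$. Given $n$ observations and a new covariate $x$, let $\hat f_{n}(x)$ be the value $\hat y_{n+1}$ obtained from $F=\mF|_{(X_{1},\dots,X_{n},x)}$. By uniqueness in (\ref{eq: A}), $\hat f_{n}$ is symmetric in the observations. Its leave-one-out predictions on $n+1$ pairs are exactly (\ref{eq: predictor}).

\section{Main results}
\label{sec: main}

\subsection{Upper bounds}

\begin{theorem}
\label{thm: upper}
For every nonempty $F\subset H^{N}$, every $M>0$ and every $y\in B_{M}$, the predictions (\ref{eq: predictor}) satisfy
\[
\frac1N|\hat y-y|^{2}\le\inf_{f\in F}\frac1N|f-y|^{2}+\frac16\,\mC(F,48M).
\]
\end{theorem}

The next theorem treats random data. Nothing is assumed about the law of $X$, and $\Ep(Y\mid X)$ need not belong to $\mF$.

\begin{theorem}
\label{thm: iid}
Let $(X_{i},Y_{i})$ be i.i.d., and let $F=\mF|_{(X_{1},\dots,X_{n+1})}$.
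\begin{enumerate}
\item[(i)] If $\|Y\|\le M$, then $\Ep\,\mE(\hat f_{n})\le\frac16\Ep\,\mC(F,48M)$.
\item[(ii)] If only $\Ep(\|Y\|^{2}\mid X)\le M^{2}$, then $\Ep\,\mE(\hat f_{n})\le\frac16\Ep\,\mC^{*}(F,21M)$.
\item[(iii)] Suppose that $\|Y\|\le M$, that $\|f(x)\|\le M$ for all $f$ and $x$, and that $n\ge2$. Let $\bar f_{n}$ be the average of $\hat f_{t-1}$ over $n/2<t\le n$. For every $v>0$, with probability at least $1-2e^{-v}$,
\[
\mE(\bar f_{n})\le\frac16\max_{n/2<t\le n}\mC_{t}(48M)+\frac{1008M^{2}v}{n}.
\]
\end{enumerate}
\end{theorem}

\subsection{Minimax lower bounds}

\begin{theorem}
\label{thm: lower}
For every nonempty $F\subset H^{N}$ we have $V(F,M)\ge\mC(F,M/2)$. For every model $\mF$ and all $n,N\ge1$,
\[
\mR_{n}(M)\ge\mC_{N}(M/2)-\frac{nM^{2}}{4N}.
\]
\end{theorem}

Theorems \ref{thm: upper} and \ref{thm: lower} give (\ref{eq: main}). If $F$ is star-shaped and $t\ge1$, then
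\begin{equation}
\mC(F,tM)=t^{2}\,\mC(F/t,M)\le t^{2}\,\mC(F,M). \label{eq: scaling}
\end{equation}
We therefore have the following.

\begin{corollary}
\label{cor: star}
If $F$ is star-shaped, then $\frac14\mC(F,M)\le V(F,M)\le384\,\mC(F,M)$.
\end{corollary}

The corollary covers every convex model containing zero. It also covers sparse and low-rank models, and networks whose last layer can be scaled down.

\begin{remark}[Exchangeable data]
Averaging Theorem \ref{thm: upper} bounds the expected regret at the last of $N$ exchangeable pairs. Conversely, a fixed data set in uniformly random order is exchangeable. Hence the minimax regret over exchangeable data also lies between $\mC_{N}(M/2)$ and $\frac16\mC_{N}(48M)$.
\end{remark}

\begin{remark}[Reduction to scalar responses]
For unit vectors $e_{1},\dots,e_{N}$, let $F_{e}=\{(\langle f_{i},e_{i}\rangle)_{i\le N}:f\in F\}\subset\R^{N}$. Choosing $e_{i}$ parallel to $u_{i}$ and using $\|h\|^{2}\ge\langle h,e_{i}\rangle^{2}$ gives $\mC(F,M)\le\sup_{e}\mC(F_{e},M)$. Up to the constants in (\ref{eq: main}), predicting whole curves is thus no harder than predicting one unfavourably chosen linear functional of each curve.
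\end{remark}

\subsection{Learnability}

For $\gamma>0$, let $d(\gamma)$ be the supremum of the integers $d$ with the following property. There are points $x_{i}$, unit vectors $e_{i}\in H$ and numbers $c_{i}$, $i\le d$, such that for every $\tau\in\{-1,1\}^{d}$ some $f\in\mF$ satisfies
\[
\tau_{i}\{\langle f(x_{i}),e_{i}\rangle-c_{i}\}\ge\gamma\quad\text{for all }i\le d .
\]
We call $d(\gamma)$ the directional shattering dimension. For $H=\R$ it is the fat-shattering dimension, which governs scalar learnability \citep{BLW96,ABCH97}.

\begin{theorem}
\label{thm: learn}
Suppose that $\|f(x)\|\le B$ for all $f\in\mF$ and $x\in\mX$, where $B>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $d(\gamma)<\infty$ for every $\gamma>0$.
\item[(b)] $\limsup_{N}V_{N}(M)\le0$ for every $M$.
\item[(c)] $\limsup_{n}\mR_{n}(M)\le0$ for every $M$.
\item[(d)] For every $M$, $\limsup_{n}\sup\Ep\,\mE(\hat f_{n})\le0$, where the supremum is over all laws with $\Ep(\|Y\|^{2}\mid X)\le M^{2}$.
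\end{enumerate}
If $\mF$ is star-shaped, it suffices that (b) or (c) holds for one $M>0$.
\end{theorem}

\section{Applications to functional models}
\label{sec: examples}

\subsection{Ellipsoids and operator-valued kernels}

Let $T=(T_{1},\dots,T_{N})$ be a nonzero bounded operator from a Hilbert space into $H^{N}$, and let $F=\{Tw:\|w\|\le1\}$. This describes the unit ball of any operator-valued reproducing kernel, and any ellipsoid of integral kernels $b$. Define
\[
\mN(\lambda)=\sum_{i=1}^{N}\big\|T_{i}(T^{*}T+\lambda)^{-1}T_{i}^{*}\big\|_{\mathrm{op}},\qquad\lambda>0 .
\]
This function is positive, continuous and nonincreasing. Hence $\lambda=M^{2}\mN(\lambda)$ has a unique solution $\lambda_{*}>0$.

\begin{theorem}
\label{thm: kernel}
For every $\lambda>0$ we have $N\mC^{*}(F,M)\le4\lambda+M^{2}\mN(\lambda)$. Moreover, $N\mC(F,M)\ge\lambda_{*}/3$. Consequently, $V(F,M)$ equals $\lambda_{*}/N$ up to absolute constants.
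\end{theorem}

The usual effective dimension adds the traces of the diagonal blocks of the ridge smoother, and it can be infinite for functional responses. By Theorem \ref{thm: kernel}, the correct quantity adds their operator norms. To evaluate it we use the following bound. For a positive trace-class operator $D$, an orthonormal basis $\{\phi_{k}\}$ and $m\ge1$,
\begin{equation}
\tr\{D(D+\lambda)^{-1}\}\le m+\lambda^{-1}\sum_{k>m}\langle D\phi_{k},\phi_{k}\rangle. \label{eq: trace}
\end{equation}
This holds because $D(D+\lambda)^{-1}$ is dominated by both the identity and $D/\lambda$.

\subsection{Function-on-function linear regression}

Fix an orthonormal basis $\{\phi_{k}\}$ of $H=L^{2}(I)$ and bounded weights $0\le a_{j,k}\le a_{1,k}$. Consider the kernels
\[
b(s,t)=\sum_{j,k}a_{j,k}w_{j,k}\phi_{j}(s)\phi_{k}(t),\qquad\sum_{j,k}w_{j,k}^{2}\le1 .
\]
Then $TT^{*}$ is the direct sum over $j$ of the $N\times N$ matrices
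\[
K_{j}=\Big(\sum_{k}a_{j,k}^{2}\langle x_{i},\phi_{k}\rangle\langle x_{l},\phi_{k}\rangle\Big)_{i,l}.
\]
Since $K_{j}\preceq K_{1}$, we have $K_{j}(K_{j}+\lambda)^{-1}\preceq K_{1}(K_{1}+\lambda)^{-1}$. Each block in $\mN(\lambda)$ is diagonal in $j$, with its largest entry at $j=1$. Hence
\[
\mN(\lambda)=\tr\{K_{1}(K_{1}+\lambda)^{-1}\}.
\]
This is the effective dimension of the scalar-response model formed by the first row of $b$. Smoothness in $s$ is therefore irrelevant for every design, every sample size and every such pattern of weights.

For example, let $a_{1,k}=k^{1/2-\beta}$ and $\Ep\langle X,\phi_{k}\rangle^{2}=O(k^{-\alpha})$, with $\alpha>1$ and $\beta\ge1/2$. Apply (\ref{eq: trace}) with $\lambda=m\asymp n^{1/(\alpha+2\beta)}$. Theorems \ref{thm: iid}(ii) and \ref{thm: kernel} give
\[
\Ep\,\mE(\hat f_{n})\le C\,n^{-(\alpha+2\beta-1)/(\alpha+2\beta)}.
\]
This is the familiar prediction rate. Here it needs only second moments, and it holds whether or not the regression is linear or the $\phi_{k}$ are principal components of $X$.

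\subsection{The concurrent model}

Let $\mX=\{x\in L^{2}(I):|x|\le1\text{ a.e.}\}$ and $f_{\theta}(x)(s)=\theta(s)x(s)$. Let $\phi_{1}=1$ and $\phi_{k+1}(s)=\sqrt2\cos(k\pi s)$. For an integer $r\ge0$, let $\mF$ consist of the $f_{\theta}$ with $\sum_{k}k^{2r}\langle\theta,\phi_{k}\rangle^{2}\le1$. In this model smoothness in $s$ does matter.

\begin{theorem}
\label{thm: concurrent}
For the concurrent model, $\mR_{n}(1)\asymp V_{n+1}(1)\asymp n^{-(2r+1)/(2r+2)}$.
\end{theorem}

This is faster than the rate $n^{-2r/(2r+1)}$ suggested by the entropy of the Sobolev ball.

\subsection{Failure of estimators with values in the model}
\label{sec: failure}

Take disjoint intervals $I_{1},I_{2},\ldots\subset I$, and restrict the concurrent model with $r=0$ to the coefficients $\theta_{j}=|I_{j}|^{-1/2}1_{I_{j}}$. Since $\mC$ is monotone in the class, $\hat f_{n}$ has expected excess risk at most a constant times $n^{-1/2}$ under every law with $\|Y\|\le1$.

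Now let $Y=0$ and $X=\sum_{j}\chi_{j}1_{I_{j}}$. The $\chi_{j}$ are independent Bernoulli$(1/2)$ variables, except that $\chi_{j^{*}}=0$. The risk of $\theta_{j}$ is $0$ for $j=j^{*}$ and $1/2$ otherwise. Let $j^{*}$ be uniform on $\{1,\dots,J\}$. Its posterior is uniform on the indices $j\le J$ for which $\chi_{j}$ vanishes throughout the sample, and their number tends to infinity in probability as $J\to\infty$. So, for every $n$, every estimator with values in this model has worst-case excess risk at least $1/2$. This includes least squares with any penalty.

\appendix

\section{Proofs}

\subsection{A basic inequality}

For $g,\zeta\in H^{N}$, write
\[
G(g,\zeta)=\sup_{f\in F}\{2(\zeta,f-g)-|f-g|^{2}\}.
\]

\begin{lemma}
\label{lem: basic}
Let $Y_{1},\dots,Y_{N}$ be independent and square integrable, with mean vector $\mu\in B_{M}$. Let $\hat y$ be given by (\ref{eq: predictor}) with $y=Y$, and fix $f^{*}\in F$. There are deterministic $g\in B_{3M}$ and $w\in B_{2M}$ such that
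\begin{equation}
\Ep|\hat y-\mu|^{2}\le|f^{*}-\mu|^{2}+\tfrac16\Ep\,G(g,\zeta),\qquad\zeta_{i}=6(7\delta_{i}Y_{i}-\mu_{i})+(1-7\delta_{i})w_{i}. \label{eq: basic}
\end{equation}
If $F\subset B_{M}$, then $\frac17\Ep|\hat y-f^{*}|^{2}$ may be added to the left-hand side.
\end{lemma}

\begin{proof}
Put $Z_{i}=7\delta_{i}Y_{i}$, $a=A(Z)$ and $\kappa=\psi(a)-|a|^{2}\ge0$.

\textbf{Step 1: the aggregate.} The objective in (\ref{eq: A}) is $\frac12|\cdot|^{2}$ plus a convex function. Its value at $f^{*}$ therefore exceeds its minimum by at least $\frac12|a-f^{*}|^{2}$. Since $\psi(f^{*})=|f^{*}|^{2}$, this rearranges to
\begin{equation}
|a-\mu|^{2}\le|f^{*}-\mu|^{2}+2(Z-\mu,a-f^{*})-\tfrac12\kappa-\tfrac12|a-f^{*}|^{2}. \label{eq: step1}
\end{equation}
Also, $G(g,\zeta)=\Phi(g+\zeta)-2(\zeta,g)-|g|^{2}$. Taking $z=g+\zeta$ in the definition of $\psi(a)$ gives, for all $g$ and $\zeta$,
\begin{equation}
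2(\zeta,a-g)-\kappa-|a-g|^{2}\le G(g,\zeta). \label{eq: fenchel}
\end{equation}

\textbf{Step 2: a smooth majorant of the clipped loss.} Let $P_{i}$ be the projection of $H$ onto the ball with centre $\mu_{i}$ and radius $2M$. Consider the Huber function
\[
\ell_{i}(h)=\|h-\mu_{i}\|^{2}-\|h-P_{i}h\|^{2}.
\]
It is convex, and its gradient $2(P_{i}h-\mu_{i})$ is $2$-Lipschitz. Since $\|\mu_{i}\|\le M$,
\[
\|\Pi h-\mu_{i}\|^{2}\le\min\{\|h-\mu_{i}\|^{2},4M^{2}\}\le\ell_{i}(h).
\]
Let $\omega_{i}=\frac76(1-\delta_{i})$. Weighting by $\omega_{i}$ is the same as conditioning on $\delta_{i}=0$. By Jensen's inequality,
\begin{equation}
\Ep|\hat y-\mu|^{2}\le\Ep\sum_{i}\omega_{i}\ell_{i}(a_{i}). \label{eq: step2}
\end{equation}
Define
\[
g_{i}=P_{i}f_{i}^{*},\qquad w_{i}=g_{i}-\mu_{i},\qquad d_{i}=a_{i}-g_{i},\qquad\rho_{i}=a_{i}-P_{i}a_{i}.
\]
Then $g\in B_{3M}$ and $w\in B_{2M}$ are deterministic, and
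\[
0\le\ell_{i}(a_{i})-\ell_{i}(g_{i})-2\langle w_{i},d_{i}\rangle\le\|d_{i}\|^{2}.
\]
We have $\omega_{i}-1=(1-7\delta_{i})/6\le1/6$ and $\sum_{i}\ell_{i}(a_{i})=|a-\mu|^{2}-|\rho|^{2}$. It follows that
\begin{equation}
\sum_{i}\omega_{i}\ell_{i}(a_{i})\le|a-\mu|^{2}-|\rho|^{2}+\sum_{i}(\omega_{i}-1)\{\ell_{i}(g_{i})+2\langle w_{i},d_{i}\rangle\}+\tfrac16|d|^{2}. \label{eq: step2b}
\end{equation}

\textbf{Step 3: absorbing the quadratic term.} Insert (\ref{eq: step1}) into (\ref{eq: step2b}), and write $a-f^{*}=d+(g-f^{*})$. This gives
\begin{equation}
\sum_{i}\omega_{i}\ell_{i}(a_{i})\le|f^{*}-\mu|^{2}+U+\tfrac13(\zeta,d)+\tfrac16|d|^{2}-Q, \label{eq: step3}
\end{equation}
where
\[
U=\sum_{i}(\omega_{i}-1)\ell_{i}(g_{i})+2(Z-\mu,g-f^{*}),\qquad Q=\tfrac12\kappa+\tfrac12|a-f^{*}|^{2}+|\rho|^{2}.
\]
Note that $\Ep U=0$. Since $P_{i}$ is a contraction, $\|d_{i}\|\le\|\rho_{i}\|+\|a_{i}-f_{i}^{*}\|$. The inequality $(p+q)^{2}\le3(p^{2}+q^{2}/2)$ then yields $Q\ge\frac13(\kappa+|d|^{2})$. The last three terms of (\ref{eq: step3}) are therefore at most
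\[
\tfrac16\{2(\zeta,d)-\kappa-|d|^{2}\}\le\tfrac16G(g,\zeta),
\]
by (\ref{eq: fenchel}). Taking expectations and using (\ref{eq: step2}) proves (\ref{eq: basic}).

\textbf{Step 4: bounded classes.} Suppose that $F\subset B_{M}$. Then $g=f^{*}$ and $d=a-f^{*}$, so $Q\ge\frac12(\kappa+|d|^{2})$. Step 3 thus leaves a spare term $-\frac16|d|^{2}$. Since $\Pi f_{i}^{*}=f_{i}^{*}$, Jensen's inequality gives
\[
\tfrac17\Ep|\hat y-f^{*}|^{2}\le\tfrac17\Ep\sum_{i}\omega_{i}\|d_{i}\|^{2}\le\tfrac16\Ep|d|^{2},
\]
which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm: upper}}

Apply Lemma \ref{lem: basic} to the constant vectors $Y_{i}=\mu_{i}=y_{i}$. Then $\zeta_{i}=t_{i}u_{i}$, where
\[
t_{i}=(7\delta_{i}-1)/6,\qquad u_{i}=6(6y_{i}-w_{i}),\qquad\|u_{i}\|\le48M .
\]
The $t_{i}$ are independent, centred and take values in $[-1,1]$. Since $G(g,\cdot)$ is convex, replacing them one at a time by uniform signs can only increase $\Ep\,G(g,\zeta)$. Hence $\Ep\,G(g,\zeta)\le N\mC(F,48M)$. Taking the infimum over $f^{*}$ completes the proof. \qed

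\medskip
If $F\subset B_{M}$, the same argument shows that, for every $f^{*}\in F$ and $y\in B_{M}$,
\begin{equation}
|\hat y-y|^{2}-|f^{*}-y|^{2}+\tfrac17|\hat y-f^{*}|^{2}\le\tfrac N6\,\mC(F,48M). \label{eq: strong}
\end{equation}

\subsection{Proof of Theorem \ref{thm: iid}}

Let $N=n+1$. By symmetry, each $\|\hat y_{i}-Y_{i}\|^{2}$ has the same expectation as $\|\hat f_{n}(X_{N})-Y_{N}\|^{2}$. Part (i) follows by taking expectations in Theorem \ref{thm: upper}.

For (ii), condition on $X_{1},\dots,X_{N}$ and apply Lemma \ref{lem: basic} with $\mu_{i}=\Ep(Y_{i}\mid X_{i})$. The $\zeta_{i}$ are conditionally independent and centred. Their conditional $L^{2}$ norms are at most $6\sqrt7M+2\sqrt6M<21M$. So the last term of (\ref{eq: basic}) is at most $\frac N6\mC^{*}(F,21M)$. Now take expectations. Differences of risks are unchanged when $Y$ is replaced by $\Ep(Y\mid X)$, which gives (ii).

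For (iii), fix $f^{*}\in\mF$ and define
\begin{gather*}
L_{t}=\|\hat f_{t-1}(X_{t})-Y_{t}\|^{2}-\|f^{*}(X_{t})-Y_{t}\|^{2},\\
D_{t}=\|\hat f_{t-1}(X_{t})-f^{*}(X_{t})\|^{2},\qquad W_{t}=L_{t}+D_{t}/14 .
\end{gather*}
We have $D_{t}\le4M^{2}$ and $|L_{t}|\le4MD_{t}^{1/2}$, so that $W_{t}^{2}\le18M^{2}D_{t}$. Let $\eta=1/(252M^{2})$. Then $|\eta W_{t}|\le1$ and $\eta W_{t}^{2}\le D_{t}/14$. Since $e^{z}\le1+z+z^{2}$ for $|z|\le1$,
\begin{equation}
e^{\eta W_{t}}\le1+\eta(L_{t}+D_{t}/7),\qquad e^{-\eta W_{t}}\le1-\eta L_{t}. \label{eq: exp}
\end{equation}
The sums below run over $n/2<t\le n$.

Let $\mathcal G_{t}$ be generated by the empirical measure of the first $t$ pairs and by all later pairs. These $\sigma$-fields decrease in $t$. By the symmetry of $\hat f_{t-1}$, the variable $W_{t}$ is $\mathcal G_{t-1}$-measurable. Given $\mathcal G_{t}$, the $t$-th pair is uniform among the first $t$. Hence (\ref{eq: strong}) gives
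\[
\Ep(L_{t}+D_{t}/7\mid\mathcal G_{t})\le c_{t}:=\tfrac16\mC_{t}(48M).
\]
Condition successively, starting from the smallest $t$, and use the first inequality in (\ref{eq: exp}). We obtain $\Ep\exp\{\eta\sum(W_{t}-c_{t})\}\le1$.

Given the first $t-1$ pairs, $L_{t}$ has mean $\Delta_{t}=\mE(\hat f_{t-1})-\mE(f^{*})$. Conditioning on the past and using the second inequality in (\ref{eq: exp}) gives $\Ep\exp\{\eta\sum(\Delta_{t}-W_{t})\}\le1$.

By Markov's inequality, $\sum\Delta_{t}\le\sum c_{t}+2v/\eta$ with probability at least $1-2e^{-v}$. There are at least $n/2$ terms and the risk is convex. So the asserted bound holds for $\mE(\bar f_{n})-\mE(f^{*})$. Let $\mE(f^{*})\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm: lower}}

Fix $g,u\in B_{M/2}$ and put $y_{i}=g_{i}+\epsilon_{i}u_{i}$. Any prediction of $y_{i}$ that is independent of $\epsilon_{i}$ has expected squared error at least $\|u_{i}\|^{2}$. Moreover,
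\[
|u|^{2}-\inf_{f\in F}|f-y|^{2}=G\big(g,(\epsilon_{i}u_{i})_{i\le N}\big).
\]
Taking expectations and then the supremum over $g$ and $u$ proves the first claim.

For the second, take $F=\mF|_{x}$ and let $(X,Y)$ be uniform on the $N$ pairs $(x_{i},y_{i})$. Generate the sample by drawing $n$ independent uniform indices. The index $i$ is missed with probability at least $1-n/N$, and on that event the prediction at $x_{i}$ is independent of $\epsilon_{i}$. Averaged over the signs, the risk of any predictor is thus at least $(1-n/N)|u|^{2}/N$. Since $|u|^{2}/N\le M^{2}/4$, the claim follows from the same identity. \qed

\subsection{Proof of Theorem \ref{thm: learn}}

Assume (a). The scalar functions $(x,e)\mapsto\langle f(x),e\rangle$, with $\|e\|=1$, form a class with fat-shattering dimension $d(\gamma)$. We use Theorem 1 of \citet{MV03}. It states that there are absolute constants $K,c>0$ such that, for any class bounded by one and any probability measure, the $L^{2}$ covering number at radius $t\in(0,1)$ is at most $(2/t)^{K\,\mathrm{fat}(ct)}$.

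After rescaling, the empirical covering numbers of our scalar class at radius $t$ are thus bounded by some finite $J(t)$, uniformly over samples. Define
\[
r_{N}=\sup_{x\in\mX^{N},\,u\in B_{1}}\Ep\sup_{f\in\mF}\frac1N\sum_{i}\epsilon_{i}\langle f(x_{i}),u_{i}\rangle .
\]
By convexity, the $u_{i}$ may be taken to be unit vectors. The maximal inequality for finitely many Rademacher sums gives $r_{N}\le t+(B+t)\{2\log J(t)/N\}^{1/2}$. Hence $r_{N}\to0$.

In the definition of $\mC^{*}$, drop the negative square and the centred term $(\zeta,g)$. Then symmetrize, and split each $\zeta_{i}$ according to whether $\|\zeta_{i}\|\le L$. For every $x$ and every $L>0$ this gives
\[
\mC^{*}(\mF|_{x},M)\le4Lr_{N}+4BM^{2}/L .
\]
Let $N\to\infty$ and then $L\to\infty$. Theorems \ref{thm: upper} and \ref{thm: iid}(ii) yield (b) and (d), and (d) implies (c).

Conversely, suppose that $d(\gamma)=\infty$. For any $N$, use $N$ shattered points in (\ref{eq: C}), with $g=0$, $u_{i}=\sigma e_{i}$ and $\sigma=B^{2}/\gamma$. Since $\Ep\sum_{i}\epsilon_{i}c_{i}=0$,
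\[
\mC_{N}(\sigma)\ge2\sigma\gamma-B^{2}=B^{2}.
\]
By Theorem \ref{thm: lower}, $V_{N}(2\sigma)\ge B^{2}$ for all $N$. Letting $N\to\infty$ in its second bound gives $\mR_{n}(2\sigma)\ge B^{2}$ for all $n$. So (b) and (c) fail. If $\mF$ is star-shaped, (\ref{eq: scaling}) and monotonicity in $M$ give $\inf_{N}\mC_{N}(M/2)>0$ for every $M>0$. Then (b) and (c) fail for every $M$. \qed

\subsection{Proof of Theorem \ref{thm: kernel}}

Let $S=T(T^{*}T+\lambda)^{-1}T^{*}$, with diagonal blocks $S_{ii}$. Then
\[
\sup_{w}\{2(z,Tw)-|Tw|^{2}-\lambda\|w\|^{2}\}=(z,Sz).
\]
Let $f^{0}$ be the projection of $g$ onto the closed convex set $F$. For $f\in F$ we have $|f-g|\ge|f-f^{0}|$ and $f-f^{0}\in2F$. Since $\zeta$ is centred,
\[
\Ep\,G(g,\zeta)\le\Ep\sup_{\|w\|\le2}\{2(\zeta,Tw)-|Tw|^{2}\}\le4\lambda+\Ep(\zeta,S\zeta).
\]
By independence, the last term equals $\sum_{i}\Ep\langle\zeta_{i},S_{ii}\zeta_{i}\rangle\le M^{2}\mN(\lambda)$. This proves the first claim.

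For the second, take $\lambda=\lambda_{*}$, $g=0$ and $z_{i}=\epsilon_{i}u_{i}$. Let $w_{0}=(T^{*}T+\lambda)^{-1}T^{*}z$ and
\[
q=(z,Sz)=(z,Tw_{0})=|Tw_{0}|^{2}+\lambda\|w_{0}\|^{2}.
\]
With $t=\min\{1,(\lambda/q)^{1/2}\}$, the vector $tw_{0}$ has norm at most one. Hence
\[
G(0,z)\ge2tq-t^{2}q\ge\min(q,\lambda).
\]
The variable $q$ is a positive semidefinite quadratic form in the signs. Its mean is $\nu=\sum_{i}\langle u_{i},S_{ii}u_{i}\rangle$, and $\Ep q^{2}\le3\nu^{2}$. Assume $\nu>0$. From $\min(q,c)\ge q-q^{2}/(4c)$ with $c=3\nu/2$, we get $\Ep\min(q,3\nu/2)\ge\nu/2$. Therefore
\[
\Ep\min(q,\lambda)\ge\frac{\min(\lambda,\nu)}{3\nu/2}\,\Ep\min(q,3\nu/2)\ge\frac{\min(\lambda,\nu)}{3}.
\]
The supremum of $\nu$ over $u\in B_{M}$ is $M^{2}\mN(\lambda_{*})=\lambda_{*}$, which proves the second claim. Thus $\lambda_{*}/3\le N\mC(F,M)\le5\lambda_{*}$, and Corollary \ref{cor: star} completes the proof. \qed

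\subsection{Proof of Theorem \ref{thm: concurrent}}

Let $\Lambda\phi_{k}=k^{-r}\phi_{k}$, so that $T_{i}w=x_{i}\Lambda w$. For unit vectors $u_{i}$, put $D=\sum_{i}(T_{i}^{*}u_{i})\otimes(T_{i}^{*}u_{i})$. Then $D\preceq T^{*}T$. Since $T_{i}^{*}u_{i}=\Lambda(x_{i}u_{i})$ and $\|x_{i}u_{i}\|\le1$, we also have $\sum_{k>m}\langle D\phi_{k},\phi_{k}\rangle\le Nm^{-2r}$. By (\ref{eq: trace}),
\[
\sum_{i}\langle u_{i},S_{ii}u_{i}\rangle=\tr\{D(T^{*}T+\lambda)^{-1}\}\le\tr\{D(D+\lambda)^{-1}\}\le m+\frac{Nm^{-2r}}{\lambda}.
\]
Choose $\lambda=m=\lceil N^{1/(2r+2)}\rceil$. Then $\mN(\lambda)\le2m$ for every design. Theorems \ref{thm: kernel}, \ref{thm: upper} and \ref{thm: iid}(i) give both upper bounds.

For the lower bounds, let $m=\lceil n^{1/(2r+2)}\rceil$ and $I_{j}=[(j-1)/m,j/m]$. Fix a smooth $\varphi$ of unit norm with compact support in $(0,1)$, and put $\varphi_{j}(s)=m^{1/2}\varphi(ms-j+1)$. For $\tau\in\{-1,1\}^{m}$, let
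\[
\theta_{\tau}=h\sum_{j}\tau_{j}\varphi_{j},\qquad h=c\,m^{-r-1/2}.
\]
Integration by parts and Parseval's identity give
\[
\sum_{k}k^{2r}\langle\theta_{\tau},\phi_{k}\rangle^{2}\le\|\theta_{\tau}\|^{2}+\|\theta_{\tau}^{(r)}\|^{2}\le c^{2}(1+\|\varphi^{(r)}\|^{2}).
\]
This is at most one for a suitable $c=c(r)\le1/4$.

Let $J$ be uniform on $\{1,\dots,m\}$. Let $X=1_{I_{J}}$ and $Y=\chi\varphi_{J}$, where $\chi$ is a sign with conditional mean $h\tau_{J}$. Then $\|Y\|=1$ and $\Ep(Y\mid X)=\theta_{\tau}X$. The excess risk of any predictor $\hat f$ is at least
\[
\frac1m\sum_{j}\{\langle\hat f(1_{I_{j}}),\varphi_{j}\rangle-h\tau_{j}\}^{2}.
\]
If $\tau$ and $\tau'$ differ in one coordinate, the Kullback--Leibler divergence between the two samples is
\[
\frac nm\,h\log\frac{1+h}{1-h}\le\frac{3nh^{2}}{m}\le\frac3{16}.
\]
By Pinsker's inequality, their total variation distance is below $1/2$. Under the uniform prior on $\tau$, each sign $\tau_{j}$ is therefore misidentified with probability at least $1/4$. Hence $\mR_{n}(1)\ge h^{2}/4\asymp n^{-(2r+1)/(2r+2)}$.

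Finally, Theorem \ref{thm: iid}(i), (\ref{eq: scaling}) and Corollary \ref{cor: star} give $\mR_{n}(1)\le1536\,V_{n+1}(1)$. This yields the lower bound for $V_{n+1}(1)$. \qed

\end{document}
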